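\documentclass[11pt]{article}
\usepackage{times,amsthm,amsmath,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{method*}{Method}

\begin{document}
\title{Optimal Over-Relaxation for Convex and Linear Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general convergence bounds for the relaxation method favor exact projections, although overshooting is often faster in practice. We prove that over-relaxed alternating projections between two arbitrary closed convex sets converge globally at the rate given by Young's theory for two lines. Overshooting alone therefore replaces the squared condition number by the condition number. With no regularity assumption, a decreasing sequence of relaxation parameters leaves an infeasibility of at most $1/(N+1)$ times the initial distance after $N$ steps, which is exactly optimal for methods that combine $N$ projections linearly. Every system of linear inequalities can be split into two such sets, and can thus be solved at the Chebyshev rate known for linear equations.
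\end{abstract}

\section{Introduction}

Consider a system of linear inequalities $Ax\le b$, where $A\in\R^{m\times n}$ has rows $a_1,\dots,a_m$, and let $P$ be its set of solutions. More generally, $P$ may be an intersection of closed convex sets. Projection methods look for a point of $P$ by moving toward one constraint at a time. Each step covers $\lambda$ times the distance to that constraint, where $0<\lambda\le2$. This paper asks how much can be gained from the choice of $\lambda$. Two lines of work, both dating from the 1950s, give very different answers, and we recall them first.

{\bfseries The relaxation method.} Agmon \cite{agmon} and Motzkin and Schoenberg \cite{ms} choose a violated inequality and set
$$x_{k+1}=x_k-\lambda\frac{(a_i^Tx_k-b_i)^+}{\|a_i\|^2}\,a_i .$$
Motzkin's rule takes the most violated row, and the randomized Kaczmarz rule \cite{sv,ll} takes a random row. The Sampling Kaczmarz-Motzkin (SKM) method of De Loera, Haddock and Needell \cite{dhn} takes the most violated of $\beta$ random rows. Rates are expressed through a \emph{Hoffman constant} \cite{hoffman}, a number $L_2$ such that $d(x,P)\le L_2\|(Ax-b)^+\|$ for all $x$. Here $d$ is Euclidean distance and $z^+$ is the positive part of $z$.

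\begin{proposition}[\cite{dhn}]\label{prop:skm}
If the rows have unit norm and $P\ne\emptyset$, then for every $\beta$ the SKM iterates satisfy
$$\E[d(x_k,P)^2]\le\Big(1-\frac{\lambda(2-\lambda)}{mL_2^2}\Big)^k d(x_0,P)^2 .$$
\end{proposition}

This bound is best at $\lambda=1$, where it asks for $O(L_2^2\log(1/\epsilon))$ sweeps of $m$ steps to reduce the distance by a factor $\epsilon$. The standard bounds for general convex sets are likewise quadratic in the condition number \cite{gpr,bb,daophan}. Values of $\lambda$ near $2$ are known to force finite termination when the polyhedron $P$ has interior \cite{ms,goffin}. In the experiments of \cite{dhn}, the best $\lambda$ was near $1.5$ for Gaussian systems and equal to $2$ for highly correlated ones. Its authors left open the determination of the optimal $\lambda$ for any class of systems.

{\bfseries Successive over-relaxation.} For linear \emph{equations} that fall into two blocks, Young \cite{young} found the optimal parameter and showed that it takes a square root off the iteration count. In the language of projections, his result has the following form, which was worked out by F\"alt and Giselsson \cite{fg1}; see also \cite{bbnpw}.

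\begin{proposition}[\cite{young,fg1}]\label{prop:young}
For two subspaces of $\R^n$ with Friedrichs angle $\theta$, alternating projections relaxed with $\lambda=2/(1+\sin\theta)$ converge with asymptotic factor $(1-\sin\theta)/(1+\sin\theta)$ per pair of steps.
\end{proposition}

For $\lambda=1$ the factor is $\cos^2\theta$, so over-relaxation reduces order $\theta^{-2}$ steps to order $\theta^{-1}$. The proof computes eigenvalues. It has been extended, by linearizing near the limit, to smooth manifolds and to convex sets with smooth boundaries \cite{fg2}. Such local results do not bound the time needed to reach the region where the linearization is valid, and the constraints that are active may keep changing until then. To our knowledge, no global acceleration by over-relaxation has been proved for general convex sets, or even for polyhedra.

\subsection{Our contribution: Young's theorem for convex sets}

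We show that linearity is not needed. Let $C$ and $D$ be closed convex subsets of a real Hilbert space with $P=C\cap D\neq\emptyset$, and let $\Pi_K$ denote the projection onto a set $K$.

\begin{method*}[relaxed alternating projections]
Let $K_k=C$ for even $k$ and $K_k=D$ for odd $k$. Start at a point $x_0\in D$, which one plain projection provides. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Compute $y_k=\Pi_{K_k}(x_k)$.
\item Set $x_{k+1}=x_k+\lambda_k(y_k-x_k)$.
\end{enumerate}
\end{method*}

Throughout, $d_0=d(x_0,P)$. We say that $C$ and $D$ \emph{meet at angle at least} $\theta\in(0,\pi/2]$ if
\begin{equation}\label{eq:angle}
d(y,C)\ge\sin\theta\cdot d(y,P)\qquad\text{for all }y\in D.
\end{equation}
This is the usual assumption of linear regularity. It holds with some $\theta>0$ for any two intersecting polyhedra, and for subspaces the best $\theta$ is the Friedrichs angle.

\medskip
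\noindent{\bf Remark:} suppose the unit rows of $A$ fall into two blocks, each consisting of mutually orthogonal rows, and let $C$ and $D$ be the solution sets of the blocks. Then one step above is one sweep of the classical relaxation method through a block. Since $\lambda\ge1$ below, it is also the result of running SKM on that block, with any $\beta$, until the block is satisfied. Condition \eqref{eq:angle} holds with $\sin\theta=1/L_2$, where we take $L_2\ge1$.

\medskip
Our first result determines the worst-case rate for every fixed over-relaxation parameter.

\begin{theorem}\label{thm:young}
Suppose $C$ and $D$ meet at angle at least $\theta$, and let $\lambda_k=\lambda\in[1,2)$ for all $k$. Let $\mu$ be the largest modulus of a root of
\begin{equation}\label{eq:char}
t^2-\lambda\cos\theta\;t+(\lambda-1)=0 .
\end{equation}
Then for every $k\ge0$,
$$d(x_k,P)\le3\big(1+(2-\lambda)k\big)\,\mu^k\,d_0 .$$
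The rate $\mu$ is attained by two lines in the plane. The fixed parameter in $(0,2]$ with the best worst-case rate is $\lambda_*=2/(1+\sin\theta)$, and for it
$$d(x_k,P)\le3(1+2k\sin\theta)\Big(\frac{1-\sin\theta}{1+\sin\theta}\Big)^{k/2}d_0 .$$
\end{theorem}

Thus no pair of convex sets has a worse rate than two lines at the same angle. For the two-block systems of the Remark, the relaxation method with $\lambda=2L_2/(L_2+1)$ needs $O(L_2\log(1/\epsilon))$ sweeps, in place of the $O(L_2^2\log(1/\epsilon))$ given by Proposition \ref{prop:skm}.

The second result assumes nothing about the sets. Plain alternating projections reduce the infeasibility only to order $d_0/\sqrt N$ in $N$ steps, even for two lines. Starting near reflection and ending with a projection does much better.

\begin{theorem}\label{thm:exact}
Let $N\ge1$ and $\lambda_k=2(N-k)/(N-k+1)$ for $0\le k<N$. Then $x_N$ lies in one of the two sets, and
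$$d(x_N,C)+d(x_N,D)\le\frac{d_0}{N+1}.$$
Conversely, consider any method that computes $N$ projections onto $C$ or $D$, and whose query points and output $x$ are linear combinations of $x_0$ and the projections already computed. There are affine subspaces $C,D\subset\R^{N+1}$ and a point $x_0\in D\setminus C$ for which $d(x,C)+d(x,D)\ge d_0/(N+1)$.
\end{theorem}

So momentum, averaging and memory cannot improve the worst case of the relaxation method with these parameters, even by a constant factor.

Finally, every system $Ax\le b$ can be given two orthogonal blocks by adding variables. Fix $\alpha>0$ with $\alpha\ge\|A\|^2$, where $\|A\|$ is the spectral norm. After the added variables are eliminated, two steps of the method become one pass over the data:
\begin{equation}\label{eq:pass}
\begin{aligned}
x_{j+1}&=x_j-\frac{\lambda_{2j}}{\alpha}A^Tv_j^+,\qquad\qquad v_0=Ax_0-b,\\
v_{j+1}&=\lambda_{2j+1}(Ax_{j+1}-b)+(1-\lambda_{2j+1})(v_j-\lambda_{2j}v_j^+).
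\end{aligned}
\end{equation}
When all parameters equal $1$, this is gradient descent on $\|(Ax-b)^+\|^2$, a simultaneous projection method of Cimmino type.

\begin{theorem}\label{thm:lin}
Let $Ax\le b$ be feasible, let $x_0\in\R^n$ be arbitrary, and let $\kappa\ge\max\{1,\sqrt\alpha\,L_2\}$.
\begin{enumerate}
\item[(a)] If all parameters in \eqref{eq:pass} equal $2\kappa/(\kappa+1)$, then
$$d(x_k,P)\le3\Big(1+\frac{4k}{\kappa+1}\Big)\Big(\frac{\kappa-1}{\kappa+1}\Big)^kd_0 .$$
\item[(b)] With the parameters of Theorem \ref{thm:exact} for $N=2k$, we have $\|(Ax_k-b)^+\|\le\sqrt\alpha\,d_0/(2k+1)$.
\item[(c)] Consider any method in which each $x_j-x_0$ is a linear combination of rows $a_i$ having $a_i^Tx_l\ne b_i$ for some $l<j$. For $\kappa>1$, its worst-case ratio $d(x_k,P)/d_0$ over systems with $\|A\|L_2\le\kappa$ is at least $\big((\kappa-1)/(\kappa+1)\big)^k$.
\end{enumerate}
\end{theorem}

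The factor $(\kappa-1)/(\kappa+1)$ is that of the Chebyshev iteration, and of the classical bound for conjugate gradients, on the normal equations of a linear system with condition number $\kappa$. In this sense inequalities are no harder than equations.

All three upper bounds come from one observation. A suitable running average of the over-relaxed iterates lies \emph{exactly} in $C$ at even times and \emph{exactly} in $D$ at odd times. The method never computes this average, but we may use it as a test point in the inequality that characterizes the projection. Section \ref{subsec:compare} compares the results with existing methods and credits the ideas we borrow.

\section{Proof of Theorem \ref{thm:young}}

Write $u_k=x_k-y_k$, so that $x_{k+1}=x_k-\lambda_ku_k$, and let $z_0=\Pi_P(x_0)$. The projection satisfies $\ip{u_k}{y_k-p}\ge0$ for $p\in K_k$, that is,
\begin{equation}\label{eq:proj}
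\ip{u_k}{x_k-p}\ge\|u_k\|^2\qquad\text{for all }p\in K_k .
\end{equation}
For $z\in P$, this gives the familiar inequality
\begin{equation}\label{eq:fejer}
\|x_{k+1}-z\|^2\le\|x_k-z\|^2-\lambda_k(2-\lambda_k)\|u_k\|^2\le\|x_k-z\|^2 .
\end{equation}
We need two lemmas. The first turns \eqref{eq:angle} into a statement about angles and shows that it is symmetric in $C$ and $D$.

\begin{lemma}\label{lem:angle}
Assume \eqref{eq:angle}. Then it also holds with $C$ and $D$ exchanged. Moreover, if $p$ lies in one of the two sets, $q$ lies in the other, and $z=\Pi_P(p)$, then
$$\ip{p-z}{q-z}\le\cos\theta\,\|p-z\|\,\|q-z\| .$$
\end{lemma}

\begin{proof}
First let $p\in D$ and $q\in C$. Suppose that $p-z$ and $q-z$ are nonzero and form an angle $\varphi<\theta$. For $0<t\le1$, the point $y=z+t(p-z)$ lies in $D$ and projects to $z$ on $P$, so $d(y,P)=t\|p-z\|$. For small $t$, the projection of $y$ onto the line through $z$ and $q$ lies in the segment $[z,q]\subset C$. Hence $d(y,C)\le t\|p-z\|\sin\varphi$, contrary to \eqref{eq:angle}. This proves the inequality in the first case.

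It follows that, for all $p\in D$ and $q\in C$,
$$\|q-p\|^2\ge\big(\|p-z\|-\cos\theta\,\|q-z\|\big)^2+\sin^2\theta\,\|q-z\|^2\ge\sin^2\theta\;d(q,P)^2 .$$
Minimizing over $p$ gives \eqref{eq:angle} with the sets exchanged. The first paragraph now applies to $p\in C$ and $q\in D$ as well.
\end{proof}

The second lemma describes the running average. It does not use \eqref{eq:angle}.

\begin{lemma}\label{lem:avg}
Let $\lambda_k\in[1,2]$ and $\eta_0\in(0,1]$. Define
$$\eta_{k+1}=\frac{\eta_k}{\lambda_k-1+\eta_k},\qquad p_0=z_0,\qquad p_{k+1}=(1-\eta_k)p_k+\eta_kx_k,\qquad w_k=x_k-p_k .$$
Then $p_k\in K_k$ and $\|p_k-z_0\|\le d_0$ for all $k$, and
\begin{equation}\label{eq:w}
w_{k+1}=(1-\eta_k)w_k-\lambda_ku_k,\qquad\qquad\ip{u_k}{w_k}\ge\|u_k\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda_k\ge1$, all $\eta_k$ lie in $(0,1]$. Thus $p_k$ is a convex combination of $z_0$ and the iterates, and \eqref{eq:fejer} gives $\|p_k-z_0\|\le d_0$. Subtracting $p_{k+1}=p_k+\eta_kw_k$ from $x_{k+1}=x_k-\lambda_ku_k$ gives the recursion for $w_k$.

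Put $\gamma=\lambda_k\eta_{k+1}$. The definition of $\eta_{k+1}$ says that $\eta_k+\eta_{k+1}(1-\eta_k)=\gamma$. Therefore
\begin{equation}\label{eq:two}
p_{k+2}=p_k+\eta_kw_k+\eta_{k+1}w_{k+1}=p_k+\gamma(w_k-u_k)=(1-\gamma)p_k+\gamma y_k .
\end{equation}
The inequality $\gamma\le1$ is equivalent to $(\lambda_k-1)(1-\eta_k)\ge0$, so \eqref{eq:two} is a convex combination. Now $p_0=z_0\in C$, and $p_1\in[z_0,x_0]\subset D$. Since $y_k\in K_k=K_{k+2}$, induction gives $p_k\in K_k$. The inequality in \eqref{eq:w} is \eqref{eq:proj} with $p=p_k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:young}]
Put $\eta=2-\lambda$ and $\rho=\lambda-1=1-\eta$. Apply Lemma \ref{lem:avg} with $\eta_0=\eta$, so that $\eta_k=\eta$ for all $k$. The roots of \eqref{eq:char} have product $\rho$, so $\sqrt\rho\le\mu$.

\emph{Step 1: a quantity that contracts by $\rho$.} Let $z\in P$. We expand, and then use \eqref{eq:w} and \eqref{eq:proj}:
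\begin{align*}
\ip{w_{k+1}}{x_{k+1}-z}&=\ip{\rho w_k-\lambda u_k}{x_k-z-\lambda u_k}\\
&=\rho\ip{w_k}{x_k-z}-\rho\lambda\ip{u_k}{w_k}-\lambda\ip{u_k}{x_k-z}+\lambda^2\|u_k\|^2\\
&\le\rho\ip{w_k}{x_k-z}+\lambda(\lambda-\rho-1)\|u_k\|^2=\rho\ip{w_k}{x_k-z}.
\end{align*}
We have $\|w_0\|=d_0$. If $\|z-z_0\|\le d_0$, then $\|x_0-z\|\le2d_0$, and so
\begin{equation}\label{eq:key}
\ip{w_k}{x_k-z}\le2\rho^kd_0^2 .
\end{equation}
This holds for all such $z$ simultaneously, so $z$ may be chosen to depend on $k$. Any point $z=\Pi_P(p_j)$ is allowed, because $\|\Pi_P(p_j)-z_0\|\le\|p_j-z_0\|\le d_0$.

\emph{Step 2: the averages converge at rate $\mu$.} Let $\delta_k=d(p_k,P)$. Take $z=\Pi_P(p_k)$, and write $e=p_k-z$, $e'=p_{k+1}-z$ and $r=\|e'\|$. Then $\|e\|=\delta_k$, $\eta w_k=e'-e$ and $\eta(x_k-z)=e'-\rho e$. The points $p_k$ and $p_{k+1}$ lie in $K_k$ and $K_{k+1}$, so Lemma \ref{lem:angle} and \eqref{eq:key} give
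\begin{equation}\label{eq:quad}
r^2-\lambda\cos\theta\;r\delta_k+\rho\delta_k^2\le\ip{e'-e}{e'-\rho e}\le2\eta^2\rho^kd_0^2 .
\end{equation}
If $r\ge\mu\delta_k$, the left side is at least $(r-\mu\delta_k)^2$. Indeed, when \eqref{eq:char} has real roots $\mu\ge\mu'\ge0$, the left side equals $(r-\mu\delta_k)(r-\mu'\delta_k)$. Otherwise $\mu=\sqrt\rho$ and $\lambda\cos\theta\le2\mu$. In all cases, therefore,
$$\delta_{k+1}\le r\le\mu\delta_k+\sqrt2\,\eta\mu^kd_0 .$$
Since $\delta_0=0$, induction gives $\delta_{k+1}\le\sqrt2\,\eta(k+1)\mu^kd_0$.

\emph{Step 3: the iterates.} Now take $z=\Pi_P(p_{k+1})$ and put $t=\|x_k-z\|$. Since $x_k-p_{k+1}=\rho w_k$, inequality \eqref{eq:key} gives
$$t^2-\delta_{k+1}t\le\ip{x_k-p_{k+1}}{x_k-z}\le2\rho^{k+1}d_0^2\le2\mu^{2k}d_0^2 .$$
Hence
$$d(x_k,P)\le t\le\delta_{k+1}+\sqrt2\,\mu^kd_0\le\sqrt2\,\big(1+\eta(k+1)\big)\mu^kd_0\le3(1+\eta k)\mu^kd_0 .\qedhere$$
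\end{proof}

The remaining assertions of the theorem are the classical computation for two lines, which we include for completeness.

\begin{proposition}\label{prop:lines}
Let $C$ and $D$ be lines through $0$ in $\R^2$ at angle $\theta$, and let $x_0\in D$ be nonzero. For every fixed $\lambda\in(0,2]$ we have $\limsup_k\|x_k\|^{1/k}\ge\mu$. As a function of $\lambda$, the number $\mu$ is smallest at $\lambda_*$, where $\mu^2=(1-\sin\theta)/(1+\sin\theta)$.
\end{proposition}

\begin{proof}
For $\lambda=2$ the steps preserve the norm and $\mu=1$. For $\lambda<2$, define $p_k$ as above with $\eta=2-\lambda$. The identity \eqref{eq:two} is algebraic and holds with $\gamma=1-\rho^2$. Lines are closed under affine combinations, so $p_k\in K_k$ even if $\lambda<1$. Choose unit vectors along the lines with inner product $\cos\theta$, and let $\pi_k$ be the coordinate of $p_k$ along $K_k$. Since $\eta x_k=p_{k+1}-\rho p_k$, identity \eqref{eq:two} becomes
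$$\pi_{k+2}=\lambda\cos\theta\;\pi_{k+1}-\rho\pi_k,\qquad\pi_0=0,\quad\pi_1\neq0 .$$
The generating function is $\pi_1t/(1-\lambda\cos\theta\,t+\rho t^2)$, so $\limsup|\pi_k|^{1/k}=\mu$. Also $\|x_k\|\ge d(x_k,K_k)=\sin\theta\,|\pi_{k+1}|/\eta$, which proves the first claim.

At $\lambda_*$, equation \eqref{eq:char} has the double root $\mu_*=\sqrt{\lambda_*-1}$, whose square is the stated value. For $\lambda>\lambda_*$ we have $\mu\ge\sqrt{\lambda-1}>\mu_*$. The left side of \eqref{eq:char} equals $t^2-1+\lambda(1-t\cos\theta)$, which at $t=\mu_*$ is strictly increasing in $\lambda$. For $\lambda<\lambda_*$ it is therefore negative at $\mu_*$, and there is a root larger than $\mu_*$.
\end{proof}

Since $2-\lambda_*\le2\sin\theta$, this completes the proof of Theorem \ref{thm:young}. The double root also shows that the factor linear in $k$ cannot be removed at $\lambda_*$ when $\theta<\pi/2$.

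\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}[Proof of the upper bound]
Apply Lemma \ref{lem:avg} with $\eta_0=1/(N+1)$. Induction gives $\eta_k=1/(N-k+1)$, so that $\lambda_k=2(1-\eta_k)$. By \eqref{eq:w},
$$w_{k+1}=(1-\eta_k)(w_k-2u_k),\qquad\|w_k-2u_k\|^2=\|w_k\|^2-4\big(\ip{u_k}{w_k}-\|u_k\|^2\big)\le\|w_k\|^2 .$$
It follows that
$$\|w_N\|\le d_0\prod_{k=0}^{N-1}\frac{N-k}{N-k+1}=\frac{d_0}{N+1}.$$
The last parameter is $\lambda_{N-1}=1$, so $x_N\in K_{N-1}$. The point $p_N$ lies in the other set $K_N$, at distance $\|w_N\|$ from $x_N$.
\end{proof}

\begin{proof}[Proof of the lower bound]
For $x=(\xi_1,\dots,\xi_{N+1})$, set $\xi_0=1$ and $\Delta_j=\xi_j-\xi_{j+1}$ for $0\le j\le N$. Define $C$ by the equations $\Delta_j=0$ with $j$ even, and $D$ by those with $j$ odd. Take $x_0=0\in D$. Then $P$ consists of the all-ones vector, so $d_0=\sqrt{N+1}$.

If a vector is supported on the first $j$ coordinates, its projection onto either set is supported on the first $j+1$. The output therefore has $\xi_{N+1}=0$, and so $\sum_j\Delta_j=1$. We have
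$$d(x,C)^2=\Delta_0^2+\frac12\sum_{j\ge2\text{ even}}\Delta_j^2,\qquad d(x,D)^2=\frac12\sum_{j\text{ odd}}\Delta_j^2 .$$
Applying the Cauchy-Schwarz inequality to the even and odd terms separately gives
$$1\le\sqrt{1+2\lfloor N/2\rfloor}\;d(x,C)+\sqrt{2\lceil N/2\rceil}\;d(x,D)\le\sqrt{N+1}\,\big(d(x,C)+d(x,D)\big).$$
This is the claimed bound, since $1/\sqrt{N+1}=d_0/(N+1)$.
\end{proof}

\section{Arbitrary systems of inequalities}

\subsection{Proof of Theorem \ref{thm:lin}}

\begin{proof}[Proof of (a) and (b)]
Let $B=(\alpha I-AA^T)^{1/2}$ and $G=[A\ \ B]$. Then $GG^T=\alpha I$, so the rows of $G$ are orthogonal and have equal norms. In $\R^n\times\R^m$, define
$$C=\{(x,s):Ax+Bs\le b\},\qquad D=\{(x,s):s=0\}.$$
Their intersection is $P\times\{0\}$. If $v=Ax+Bs-b$, then
$$\Pi_C(x,s)=(x,s)-\frac1\alpha G^Tv^+,\qquad d((x,s),C)=\frac{\|v^+\|}{\sqrt\alpha}.$$
For points $(x,0)\in D$, the Hoffman inequality now gives \eqref{eq:angle} with $\sin\theta=1/\kappa$.

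Run the method from $(x_0,0)$. A step toward $C$ with parameter $\lambda$ replaces $x$ by $x-(\lambda/\alpha)A^Tv^+$ and $v$ by $v-\lambda v^+$. A step toward $D$ with parameter $\lambda'$ fixes $x$ and multiplies $s$ by $1-\lambda'$. It therefore replaces $v$ by $\lambda'(Ax-b)+(1-\lambda')v$. These are the updates \eqref{eq:pass}; in particular, $B$ is never computed. The vector $x_k$ of \eqref{eq:pass} is the first component of the point reached after $2k$ steps.

For (a), apply Theorem \ref{thm:young} with $\lambda_*=2\kappa/(\kappa+1)$. Here $2-\lambda_*=2/(\kappa+1)$ and $\mu^2=(\kappa-1)/(\kappa+1)$, and $d(x_k,P)$ is at most the distance to $P\times\{0\}$ in the larger space. For (b), apply Theorem \ref{thm:exact}. The last step is a plain projection onto $D$, so the final point is $(x_k,0)$, and its distance to $C$ is $\|(Ax_k-b)^+\|/\sqrt\alpha$.
\end{proof}

\begin{proof}[Proof of (c)]
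Let $q=(\kappa-1)/(\kappa+1)$ and $n>k$. For $x=(\xi_1,\dots,\xi_n)$, consider the system
$$-\xi_1\le-1,\qquad q\xi_{i-1}-\xi_i\le0\quad(2\le i\le n).$$
Its matrix is $A=qS-I$, where $S$ is a shift. Thus $\|A\|\le1+q$ and $\|A^{-1}\|\le1/(1-q)$. The point $x-A^{-1}(Ax-b)^+$ is feasible for every $x$, so $L_2=1/(1-q)$ is a Hoffman constant, and $\|A\|L_2\le\kappa$.

Take $x_0=0$. At a point supported on the first $j$ coordinates, only the first $j+1$ rows can have nonzero residual, and those rows are supported on the first $j+1$ coordinates. By induction, $x_k$ is supported on the first $k$ coordinates. Every feasible point has $\xi_i\ge q^{i-1}$ for all $i$, and the point with equality throughout is feasible. Hence
$$\frac{d(x_k,P)^2}{d_0^2}\ge\frac{q^{2k}-q^{2n}}{1-q^{2n}},$$
and the right side tends to $q^{2k}$ as $n\to\infty$.
\end{proof}

\subsection{Comparison to existing methods}\label{subsec:compare}

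Methods that use momentum or averaging, together with restarts, were already known to achieve the order $\kappa\log(1/\epsilon)$ under a Hoffman-type bound \cite{nng,ahll}. Accelerated gradient methods also achieve the order $d_0/N$ for the infeasibility \cite{nesterov}. What is new here is that the classical projection method reaches these orders through its relaxation parameter alone, and that the rate in Theorems \ref{thm:young} and \ref{thm:lin}(a) and the constant in Theorem \ref{thm:exact} are exact. By \eqref{eq:fejer}, the iterates of the two-set method never move away from any solution. For comparison, gradient descent with the silver step sizes \cite{ap} also accelerates without momentum, but it uses very long steps and its guarantee on the residual norm has order $N^{-0.636}$.

Our lower bounds are adaptations of the chain examples of Nemirovski and Nesterov \cite{nesterov}, and they apply to the classes of methods stated. For linear equations, a lower bound of order $\kappa\log(1/\epsilon)$ is now known for arbitrary randomized matrix-vector algorithms; see \cite{shamir} and the work of Derezi\'nski, Epperly and Meyer discussed there.

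Measured in row operations, \eqref{eq:pass} costs $O(m\|A\|L_2\log(1/\epsilon))$ when $\alpha=\|A\|^2$. For unit rows, this improves on Proposition \ref{prop:skm} when $L_2\gg\|A\|$, that is, for ill-conditioned systems. Methods that combine row sampling with momentum can use still fewer row operations \cite{lw,llz}. Theorem \ref{thm:lin}(c) counts passes with a simultaneous update and does not exclude this.

Several ingredients have precedents. Pairing a sequence of convex combinations with an extrapolated sequence is the basic device of accelerated gradient methods, especially in the form of Auslender and Teboulle \cite{at}. In our setting the extrapolated sequence is the classical iteration, and the convex combinations occur only in the proof. For two-block linear equations, varying the relaxation parameter to generate Chebyshev polynomials is due to Golub and Varga \cite{gv}. Schedules that count down from a fixed horizon appear in \cite{kf,yksr}. The completion of $A$ to a matrix with orthogonal rows was used by O'Connor and Vandenberghe \cite{ov} to relate the primal-dual hybrid gradient method to Douglas-Rachford splitting.

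\section{Remarks about the choice of parameters}

\subsection{Choice of $\lambda$}

The optimal parameter tends to $2$ as the angle tends to $0$. This agrees in direction with the experiments of \cite{dhn}, where highly correlated systems preferred the largest $\lambda$, although those experiments used a different order of rows.

The angle need not be known. For a point $x\in C\cup D$, call $g(x)=d(x,C)+d(x,D)$ its \emph{gap}; one projection evaluates it. Start with $N=1$ and $\Gamma=g(x_0)$. Repeatedly run the $N$ steps of Theorem \ref{thm:exact} from the current point, exchanging the names of $C$ and $D$ if necessary. If the final gap is at most $\Gamma/2$, let it be the new $\Gamma$. Otherwise double $N$.

\begin{proposition}
Assume \eqref{eq:angle} and let $0<\epsilon<1$. This procedure finds a point with gap at most $\epsilon g(x_0)$ within $4(1+\lceil\log_2(1/\epsilon)\rceil)/\sin\theta$ steps.
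\end{proposition}

\begin{proof}
By Lemma \ref{lem:angle} and \eqref{eq:fejer}, each run starts within distance $\Gamma/\sin\theta$ of $P$. By Theorem \ref{thm:exact}, it ends with gap at most $\Gamma/((N+1)\sin\theta)$. Hence $N$ is doubled only when $N+1<2/\sin\theta$. It follows that $N<4/\sin\theta$ throughout, and that the unsuccessful runs have total length less than $4/\sin\theta$. Each successful run at least halves $\Gamma$.
\end{proof}

Theorem \ref{thm:exact} also helps when there is no positive angle. Suppose only that $d(x,P)\le c\,g(x)^\nu$, with $0<\nu<1$, for all $x\in C\cup D$ with $\|x-z_0\|\le d_0$. Such bounds hold for convex semialgebraic sets \cite{bly}. Use runs of lengths $1,2,4,\dots$, and let $h_j$ be the distance to $P$ before the run of length $2^j$. Then $h_{j+1}\le c(2^{-j}h_j)^\nu$. The numbers $f_j=2^{j\nu/(1-\nu)}h_j$ satisfy $f_{j+1}\le2^{\nu/(1-\nu)}cf_j^\nu$, so they are bounded. With \eqref{eq:fejer}, this gives $d(x_k,P)=O(k^{-\nu/(1-\nu)})$, which doubles the exponent in the bound of \cite{bly} for plain projections.

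\subsection{Choice of the order of the rows}

Our theorems concern the alternating order, and some restriction on the order is necessary. Suppose $A$ has unit rows and full column rank, and every inequality occurs together with its reverse. Then $P=\{x^*\}$, and the best Hoffman constant satisfies $L_2^2=2/\sigma_{\min}(A)^2$. SKM with $\beta=1$ satisfies
$$\E[x_k-x^*]=\Big(I-\frac{\lambda}{2m}A^TA\Big)^k(x_0-x^*),$$
by the same computation as for equations in \cite{steinerberger}. Along the last singular vector, the mean error is multiplied by $1-\lambda/(mL_2^2)$ at each step. With independently sampled rows, no $\lambda\le2$ removes the quadratic dependence on $L_2$ in the worst case.

\subsection{Concluding remarks}

For two convex sets, we have found the optimal fixed relaxation parameter and an optimal parameter schedule, and we have shown that every linear feasibility problem can be put in this form. We have not determined the best $\lambda$ for the sampling rule of \cite{dhn} on particular classes such as Gaussian systems, and we report no experiments. It would be interesting to know which structures with three or more blocks admit an analogue of Lemma \ref{lem:avg}, and whether the lemma can be combined with row sampling.

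\end{document}
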